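# A short proof of the local limit theorem for the giant component of a random hypergraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrisch, Coja-Oghlan and Kang proved a joint local limit theorem for the numbers of vertices and edges in the giant component of a supercritical random $d$-uniform hypergraph. We give a short, self-contained proof for both standard models. We compare an exact formula for component probabilities at different values of $(n,p)$, so that the unknown number of connected hypergraphs cancels. This locates the giant component and gives the joint moment generating function of its order and size. One conditioning argument then justifies Fourier inversion. We also deduce the asymptotic probability of connectedness in both models.

## 1. Introduction

Fix $d\ge2$. The random hypergraph $H_d(n,p)$ contains each $d$-subset of $[n]$ independently with probability $p$. The random hypergraph $H_d(n,m)$ is uniform among $d$-uniform hypergraphs on $[n]$ with $m$ edges. Their *average degrees* are $c=\binom{n-1}{d-1}p$ and $c=dm/n$ respectively. Let $N$ and $M$ be the order (number of vertices) and size (number of edges) of a component of largest order, with ties broken by any fixed rule.

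For $c>1/(d-1)$, let $\rho\in(0,1)$ be the solution of $\rho=\exp(c(\rho^{d-1}-1))$, and put $\kappa=1-c(d-1)\rho^{d-1}$. Define

$$
\Lambda=\begin{pmatrix}\rho^{-1}-1+c(d-1)(1-\rho^{d-2})&c(1-\rho^{d-1})\\ c(1-\rho^{d-1})&\frac cd(1-\rho^d)\end{pmatrix},
\qquad
A=\begin{pmatrix}\rho/\kappa&0\\ c\rho^d/\kappa&1\end{pmatrix}.
$$

With $b$ the second column of $\Lambda$, set

$$
\Lambda^*=\Lambda-\tfrac dc\,bb^{\mathsf T},\qquad \Sigma=A\Lambda A^{\mathsf T},\qquad \Sigma^*=A\Lambda^*A^{\mathsf T}.
$$

Write $\varphi_\Gamma$ for the centred normal density with covariance $\Gamma$. For integers $\nu,\mu$ let

$$
z=z(\nu,\mu)=\frac1{\sqrt n}\Bigl(\nu-(1-\rho)n,\ \ \mu-(1-\rho^d)\frac{cn}d\Bigr)^{\mathsf T}.
$$

**Theorem 1.** *Let $J\subset(1/(d-1),\infty)$ be compact. The matrices $\Sigma$ and $\Sigma^*$ are positive definite, and the following hold as $n\to\infty$, uniformly in $c\in J$ and $(\nu,\mu)\in\mathbb Z^2$.*

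*(a) In $H_d(n,p)$,*

$$
n\,\mathbb P(N=\nu,M=\mu)=\varphi_\Sigma(z)+o(1),\qquad \sqrt n\,\mathbb P(N=\nu)=\varphi_{\Sigma_{11}}(z_1)+o(1).
$$

*(b) In $H_d(n,m)$,*

$$
n\,\mathbb P(N=\nu,M=\mu)=\varphi_{\Sigma^*}(z)+o(1).
$$

For $z$ in a compact set the densities are bounded below, so the errors become uniform factors $1+o(1)$. This gives both main theorems of Behrisch, Coja-Oghlan and Kang [2]. The Appendix writes the covariances in their form.

### Previous work

For graphs, Stepanov [17] proved the local limit theorem for $N$. The joint theorem follows from the enumeration of connected graphs by Bender, Canfield and McKay [4]; see also Pittel and Wormald [14] and van der Hofstad and Spencer [12].

For hypergraphs, the phase transition is due to Schmidt-Pruzan and Shamir [16]. The existing proof of the joint local limit theorem has three stages.

1. Coja-Oghlan, Moore and Sanwalani [9] find the mean and variance of $N$ using branching processes.
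2. Behrisch, Coja-Oghlan and Kang [3] prove a local limit theorem for $N$, using Stein's method twice and a four-round exposure of the edges.
3. In [2] they use another exposure argument and an approximate Gaussian deconvolution to obtain the joint law in $H_d(n,m)$. They then return to $H_d(n,p)$.

Bollobás and Riordan gave a martingale proof of the central limit theorem for $N$ [5]. They also proved joint local limit theorems in the complementary ranges $c\downarrow1/(d-1)$ [6, 7] and $c\to\infty$ [8]. The first of these combines a martingale analysis of an exploration process with two smoothing arguments, and they remark that it can be extended to the present range with additional work.

For graphs, short proofs of the central limit theorem for $N$ were given by Ráth [15] and by Anastos, Erde, Kang and Pfenninger [1].

### What is new

Our contribution is the proof. It assumes no result about random graphs or hypergraphs, not even the existence of the giant component. It needs no branching process, exploration martingale, Stein's method, tree enumeration or deconvolution. There are three lemmas.

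- **Lemma 2** compares $n$ with nearby numbers of vertices. A single estimate gives the existence, uniqueness and approximate order of the giant.
- **Lemma 3** perturbs both $n$ and $p$. This gives the joint central limit theorem, with the covariance matrix appearing as a Taylor coefficient.
- **Lemma 4** bounds the characteristic function in both variables at once.

The idea of changing $n$ to obtain a moment generating function is Ráth's [15]. He used it for the order of a component in a graph, and a generalisation of his identity appears in work of Lemaire [13]. We apply it to the components meeting a *set* of vertices, and combine it with a change of $p$.

Lemma 4 follows the familiar principle of finding an independent sum inside a random variable [11]. In [3, 7] this was done by attaching isolated vertices to the giant. Here an attached vertex may have one or two edges, so one step smooths both coordinates.

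## 2. Preliminaries and an exact formula

All estimates are uniform for $c$ in a compact subset of $(1/(d-1),\infty)$, and $n$ is large. The letter $\gamma$ denotes positive constants that may change from line to line. A quantity is *negligible* if it is $O(n^{-K})$ for every fixed $K$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability.

Besides Chernoff's bound, Stirling's formula and Fourier inversion, we use two textbook facts.

- If the moment generating functions of random vectors converge everywhere to $\exp(\frac12\theta^{\mathsf T}\Gamma\theta)$, then the vectors converge in distribution to $\mathcal N(0,\Gamma)$. This is Curtiss's theorem [10] with the Cramér–Wold device. The matrix $\Gamma$ is automatically positive semidefinite, by convexity.
- (De Moivre–Laplace.) If $X$ is binomial with variance $v\to\infty$, then $\sqrt{2\pi v}\,\mathbb P(X=j)=\exp(-(j-\mathbb EX)^2/(2v))+o(1)$, uniformly in $j\in\mathbb Z$.

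For $0\le u\le1$ let

$$
F(u)=u\,e^{c(1-u^{d-1})},\qquad\text{so that}\qquad F'(u)=\bigl(1-c(d-1)u^{d-1}\bigr)e^{c(1-u^{d-1})}.
$$

The function $F$ first increases and then decreases, with $F(0)=0$, $F(1)=1$ and $F'(1)<0$. Hence $F=1$ has exactly one root $\rho$ in $(0,1)$, and $F'(\rho)=\kappa/\rho>0$. In particular, $\rho$ is a smooth function of $c$. Both zeros of $F-1$ are simple, so by compactness

$$
\frac{F(u)-1}{(u-\rho)(1-u)}\ge\gamma\qquad(u\in[0,1),\ u\ne\rho).\tag{1}
$$

Put

$$
\omega=\frac p{1-p},\qquad \lambda=\log(1+\omega)=-\log(1-p),\qquad D(n,\nu)=\binom nd-\binom{n-\nu}d .
$$

Thus $D(n,\nu)$ counts the $d$-sets meeting a given $\nu$-set, and $\lambda=c\,(d-1)!\,n^{1-d}(1+O(1/n))$.

For a fixed set $Q$ of $a\ge1$ vertices of $H_d(n,p)$, let $C(Q)$ be the union of the components meeting $Q$. Let $K_a(\nu,\mu)$ count the hypergraphs on $[\nu]$ with $\mu$ edges in which every component meets $[a]$. Choosing the vertices and then the edges of $C(Q)$ gives

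$$
\mathbb P\bigl(C(Q)\text{ has order }\nu\text{ and size }\mu\bigr)=K_a(\nu,\mu)\binom{n-a}{\nu-a}\,\omega^\mu e^{-\lambda D(n,\nu)}.\tag{2}
$$

In the same way, the expected number of components of order $\nu$ and size $\mu$ is

$$
W_{n,p}(\nu,\mu)=K_1(\nu,\mu)\binom n\nu\,\omega^\mu e^{-\lambda D(n,\nu)}.\tag{3}
$$

All we use about $K_a$ is that it does not depend on $n$ or $p$. In ratios of these expressions the common factor is understood to be cancelled, so it does no harm if that factor vanishes.

## 3. Locating the giant

Set $\varepsilon=1/\log n$ and $L=\lceil n^{1/3}\rceil$.

**Lemma 2.** *W.o.p., $H_d(n,p)$ has exactly one component of order at least $L$, and $|N-(1-\rho)n|\le\varepsilon n$.*

*Proof.* Call $\nu$ *typical* if $|\nu-(1-\rho)n|\le\varepsilon n$. Take $1\le a\le L$ and an atypical $\nu\in[a,n]$. Put $u=1-\nu/n$ and $\ell=\lfloor\varepsilon^2n\rfloor$. Let $\pi_k$ be the probability that $C([a])$ has order $\nu$ in $H_d(k,p)$, with $p$ held fixed.

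For $k>\nu$ and $|k-n|\le\ell$, formula (2) gives

$$
\begin{aligned}
\frac{\pi_{k-1}}{\pi_k}
&=\frac k{k-a}\Bigl(1-\frac\nu k\Bigr)\exp\Bigl\{\lambda\Bigl[\binom{k-1}{d-1}-\binom{k-1-\nu}{d-1}\Bigr]\Bigr\}\\
&=\frac k{k-a}\bigl(F(u)+O(\varepsilon^2\nu/n)\bigr).
\end{aligned}\tag{4}
$$

To see the second equality, note first that $1-\nu/k=u+O(\varepsilon^2\nu/n)$. The square bracket is a polynomial in $k$ and $\nu$ that is divisible by $\nu$, and its top-degree part is $(k^{d-1}-(k-\nu)^{d-1})/(d-1)!$. So the exponent equals $c(1-u^{d-1})+O(\varepsilon^2\nu/n)$.

By (1), $F(u)-1$ has the sign of $u-\rho$ and has absolute value at least $\gamma\varepsilon\nu/n$. This dominates the error term in (4).

- If $u>\rho+\varepsilon$, we remove vertices. For $n-\ell<k\le n$ we have $k>\nu$ and $\pi_{k-1}\ge(1+\gamma\varepsilon\nu/n)\pi_k$.
- If $u<\rho-\varepsilon$, we add vertices. Now $\nu/n>1-\rho$, so the factor $k/(k-a)=1+O(n^{-2/3})$ is absorbed by the error term. For $n<k\le n+\ell$ we get $\pi_{k-1}\le(1-\gamma\varepsilon\nu/n)\pi_k$.

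Since $\pi_{n-\ell}$ and $\pi_{n+\ell}$ are at most $1$, in both cases

$$
\pi_n\le\exp(-\gamma\varepsilon^3\nu).
$$

This is negligible for $\nu\ge L$. By symmetry and a union bound, w.o.p. the order of $C(Q)$ is either less than $L$ or typical, simultaneously for all singletons $Q$, all pairs $Q$, and $Q=[L]$.

The singletons show that every component of order at least $L$ has typical order. The pairs show that there is at most one such component, because a sum of two typical numbers is atypical. If there were none, then $C([L])$ would have order between $L$ and $L^2=o(n)$, which is also excluded. ∎

Let $R=\{(\nu,\mu)\in\mathbb Z^2:|\nu-(1-\rho)n|\le2\varepsilon n\}$. W.o.p. the largest component has its order and size in $R$, and no other component does. There are never more than $n$ components, so

$$
\sum_{\nu,\mu}\bigl|\mathbb P(N=\nu,M=\mu)-\mathbf 1_R(\nu,\mu)\,W_{n,p}(\nu,\mu)\bigr|\quad\text{is negligible.}\tag{5}
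$$

## 4. The central limit theorem

**Lemma 3.** *If $c\to c_0>1/(d-1)$, then in $H_d(n,p)$ the vector $z(N,M)$ converges in distribution to $\mathcal N(0,\Sigma(c_0))$.*

*Proof.* For $(\nu,\mu)\in R$ put $u=1-\nu/n=\rho+o(1)$ and

$$
U=-\sqrt n\,\log F(u),\qquad V=\frac1{\sqrt n}\Bigl(\mu-\frac{cn}d(1-u^d)\Bigr).
$$

Since $u=\rho-z_1/\sqrt n$, the mean value theorem gives $U=(\kappa/\rho+o(1))z_1$ and $V=z_2-(c\rho^{d-1}+o(1))z_1$. That is,

$$
z=(A+o(1))\,(U,V)^{\mathsf T}\qquad\text{uniformly on }R.\tag{6}
$$

Fix $s,t\in\mathbb R$. Define $n'=n+k$ with $k=\lfloor s\sqrt n\rfloor$, and define $p'$ by $\omega'=\omega e^{t/\sqrt n}$. We compute $W_{n',p'}/W_{n,p}$ from (3). All errors below are uniform on $R$.

*Changing $n$.* For $j=O(\sqrt n)$,

$$
\begin{aligned}
\log\frac{W_{n+j,p}}{W_{n+j-1,p}}
&=\log\frac{1+j/n}{u+j/n}-c\Bigl[\Bigl(1+\frac jn\Bigr)^{d-1}-\Bigl(u+\frac jn\Bigr)^{d-1}\Bigr]+O(1/n)\\
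&=-\log F(u)-\frac jn\bigl(\Lambda_{11}+o(1)\bigr)+O(1/n).
\end{aligned}
$$

Telescoping from $n$ to $n'$, for either sign of $k$, and using $\log F(u)=o(1)$, we get

$$
\log\frac{W_{n',p}}{W_{n,p}}=sU-\tfrac12s^2\Lambda_{11}+o(1).\tag{7}
$$

*Changing $p$.* Write $\lambda'=\log(1+\omega')$. Since $\omega=O(1/n)$,

$$
\frac{\lambda'}\lambda-1=\frac t{\sqrt n}+\frac{t^2}{2n}+O(n^{-3/2}).
$$

Also

$$
\lambda D(n',\nu)=\frac{cn}d(1-u^d)+s\sqrt n\,c(1-u^{d-1})+O(1).
$$

Multiplying these two expansions gives

$$
\log\frac{W_{n',p'}}{W_{n',p}}=\frac{t\mu}{\sqrt n}-(\lambda'-\lambda)D(n',\nu)=tV-st\Lambda_{12}-\tfrac12t^2\Lambda_{22}+o(1).\tag{8}
$$

*Summing.* The average degree of $H_d(n',p')$ is $c+O(n^{-1/2})$, so the corresponding root $\rho'$ satisfies $(1-\rho')n'=(1-\rho)n+O(\sqrt n)$. By Lemma 2, w.o.p. this hypergraph also has exactly one component with order and size in $R$. Hence $\sum_RW_{n',p'}=1+o(1)$. By (7) and (8), this says that

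$$
\sum_RW_{n,p}\,e^{sU+tV}=\exp\Bigl(\tfrac12\bigl(s^2\Lambda_{11}+2st\Lambda_{12}+t^2\Lambda_{22}\bigr)+o(1)\Bigr).
$$

Normalise $\mathbf 1_RW_{n,p}$, whose mass is $1+o(1)$, to a probability measure. Under this measure $(U,V)$ converges in distribution to $\mathcal N(0,\Lambda(c_0))$, by Curtiss's theorem. The lemma now follows from (6) and (5). ∎

## 5. A bound on the characteristic function

**Lemma 4.** *In $H=H_d(n,p)$, uniformly for $\theta\in[-\pi,\pi]^2$,*

$$
\bigl|\mathbb E\,e^{i(\theta_1N+\theta_2M)}\bigr|\le e^{-\gamma n|\theta|^2}+O(n^{-2}).
$$

*Proof.* Split $[n]$ into fixed sets $S$ and $T$ with $|S|=\lfloor\eta n\rfloor$. Choose the constant $\eta>0$ so small that $cd^2\eta\le1/2$ and $c(1-\eta)^{d-1}>1/(d-1)$ for all $c\in J$. Let $G$ be the vertex set of the largest component of the induced hypergraph $H[T]$. Apply Lemma 2 to $H[T]$ and to $H$. W.o.p. we have $|G|\ge\gamma n$, and the component of $H$ containing $G$ is the largest one. So it suffices to prove the bound for the order and size $(N',M')$ of the component containing $G$.

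Call a $d$-set a *link* at $v\in S$ if it consists of $v$ and $d-1$ vertices of $G$. Reveal $H[T]$, and then all other $d$-sets that are not links. Let $I$ be the set of vertices of $S$ lying in no edge found so far. Finally, reveal the links at the vertices of $S\setminus I$. Let $\mathcal F$ denote all this information.

Only the links at vertices of $I$ remain unrevealed. Given $\mathcal F$, the degrees $\xi_v$ for $v\in I$ are therefore independent $\operatorname{Bin}\bigl(\binom{|G|}{d-1},p\bigr)$ variables. Moreover,

$$
(N',M')=(N_0,M_0)+\sum_{v\in I}\Xi_v,\qquad \Xi_v=(\mathbf 1_{\{\xi_v>0\}},\,\xi_v),\tag{9}
$$

where $(N_0,M_0)$ is determined by $\mathcal F$.

We claim that $|I|\ge\gamma n$ w.o.p. The number of edges with at least two vertices in $S$ is binomial, with mean at most

$$
\binom{|S|}2\binom{n-2}{d-2}p\le \frac{cd\eta|S|}2\le\frac{|S|}{4d}.
$$

By Chernoff's bound, w.o.p. these edges cover at most half of $S$. Given these edges, the uncovered vertices of $S$ are isolated in $H$ independently, each with probability $(1-p)^{\binom{|T|}{d-1}}\ge e^{-c}-o(1)$. Every isolated vertex in $S$ belongs to $I$, so a second use of Chernoff's bound proves the claim.

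When $|G|\ge\gamma n$, the mean of $\xi_v$ lies between two positive constants. Then $\Xi_v$ takes each of the values $(0,0)$, $(1,1)$ and $(1,2)$ with probability bounded below. Let $\psi$ be its characteristic function and $\Xi'_v$ an independent copy, all conditionally on $\mathcal F$. Then

$$
\begin{aligned}
1-|\psi(\theta)|^2&=\tfrac12\,\mathbb E\bigl|1-e^{i\theta\cdot(\Xi_v-\Xi_v')}\bigr|^2\\
&\ge\gamma\bigl(|1-e^{i(\theta_1+\theta_2)}|^2+|1-e^{i\theta_2}|^2\bigr)\ \ge\ \gamma|\theta|^2 .
\end{aligned}
$$

The last step uses $|1-e^{i\theta_1}|\le|1-e^{i(\theta_1+\theta_2)}|+|1-e^{i\theta_2}|$ and the bound $|1-e^{ix}|\ge2|x|/\pi$ for $|x|\le\pi$.

By (9), outside an event of negligible probability,

$$
\bigl|\mathbb E\bigl[e^{i(\theta_1N'+\theta_2M')}\mid\mathcal F\bigr]\bigr|=|\psi(\theta)|^{|I|}\le e^{-\gamma n|\theta|^2}.
$$

Taking expectations completes the proof. ∎

## 6. Proof of Theorem 1

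By compactness of $J$, it suffices to prove the estimates along sequences with $n\to\infty$ and $c\to c_0\in J$.

**(a)** Let $\chi_n$ be the characteristic function of $z(N,M)$. By Lemma 3, $\chi_n(\theta)\to\exp(-\frac12\theta^{\mathsf T}\Sigma(c_0)\theta)$ for every $\theta$. On the square $\Omega_n=[-\pi\sqrt n,\pi\sqrt n]^2$, Lemma 4 gives

$$
|\chi_n(\theta)|\le e^{-\gamma|\theta|^2}+O(n^{-2})=O\bigl((1+|\theta|)^{-4}\bigr).
$$

Letting $n\to\infty$ in the first inequality shows that $\Sigma(c_0)$ is positive definite, for every $c_0\in J$. Fourier inversion on $\mathbb Z^2$ gives

$$
n\,\mathbb P(N=\nu,M=\mu)=\frac1{(2\pi)^2}\int_{\Omega_n}e^{-i\theta\cdot z}\chi_n(\theta)\,d\theta .
$$

By dominated convergence, $\mathbf 1_{\Omega_n}\chi_n$ converges to its Gaussian limit in $L^1(\mathbb R^2)$. So the right side equals $\varphi_{\Sigma(c_0)}(z)+o(1)=\varphi_\Sigma(z)+o(1)$, uniformly in $z$. The same argument applied to $\chi_n(\theta_1,0)$ gives the statement about $N$.

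**(b)** Put $p=m/\binom nd$. Then $H_d(n,m)$ is $H_d(n,p)$ conditioned on having $m$ edges, an event of probability $\Theta(n^{-1/2})$. So Lemma 2 holds in $H_d(n,m)$. Hence so does (5), with $W_{n,p}$ replaced by the corresponding expectation $W^*$ in $H_d(n,m)$. Outside $R$ both sides of (b) are $o(1)$, so let $(\nu,\mu)\in R$.

The presence of a given component is independent of the edges on the other $n-\nu$ vertices. Therefore

$$
W^*(\nu,\mu)=W_{n,p}(\nu,\mu)\,\frac{\mathbb P\bigl(\operatorname{Bin}(\binom{n-\nu}d,p)=m-\mu\bigr)}{\mathbb P\bigl(\operatorname{Bin}(\binom nd,p)=m\bigr)}.
$$

The binomial variable in the numerator has mean $mu^d+O(1)$, and $m-\mu-mu^d=-\sqrt n\,V$. By (a), (5) and de Moivre–Laplace,

$$
nW^*(\nu,\mu)=\varphi_\Sigma(z)\,\rho^{-d/2}\exp\Bigl(-\frac{d\,V^2}{2c\rho^d}\Bigr)+o(1).\tag{10}
$$

If $|z|\to\infty$, then both this expression and $\varphi_{\Sigma^*}(z)$ tend to zero. If $z$ is bounded, then $V=(A^{-1}z)_2+o(1)$ by (6). Let $e_2=(0,1)^{\mathsf T}$. From $b=\Lambda e_2$ and $1-\frac dc\Lambda_{22}=\rho^d$ we get

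$$
(\Lambda^*)^{-1}=\Lambda^{-1}+\frac d{c\rho^d}\,e_2e_2^{\mathsf T},\qquad \det\Lambda^*=\rho^d\det\Lambda .
$$

These identities show that $\Sigma^*$ is positive definite and that (10) equals $\varphi_{\Sigma^*}(z)+o(1)$. ∎

## 7. Connected hypergraphs

The proof of Theorem 1 is complete. We now derive the three applications given in [2]. As in [2, 9], we view a connected hypergraph as the giant component of a larger one.

Given $c$ and $\zeta$, put

$$
\beta=(1-\rho)\rho^{\rho/(1-\rho)},\qquad
g=\frac{c(d-1)(\rho+\rho^{d-1}-2\rho^d)}{2(1-\rho)}+\mathbf 1_{\{d=2\}}\frac{c\zeta\rho}2 .
$$

**Corollary 5.** *The following hold as $\nu\to\infty$, uniformly for $\zeta$ in compact subsets of the stated ranges.*

*(i) Let $\zeta=\binom{\nu-1}{d-1}p\in(0,\infty)$. Define $c$ by $\zeta=c(1-\rho)^{d-1}$, and put $x=\nu/(1-\rho)$ and $\hat\mu=x\Lambda_{22}$. Then*

$$
\mathbb P\bigl(H_d(\nu,p)\text{ is connected}\bigr)\sim\sqrt{\frac{\rho(1-\rho)}{\Sigma_{11}}}\ \beta^\nu\,e^{\hat\mu-\zeta\nu/d+g}.
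$$

*(ii) In the same setting, put $\hat\sigma^2=x\det\Sigma/\Sigma_{11}$. Uniformly for integers $\mu=\hat\mu+O(\sqrt\nu)$,*

$$
\mathbb P\bigl(H_d(\nu,p)\text{ has }\mu\text{ edges}\ \big|\ \text{it is connected}\bigr)\sim\varphi_{\hat\sigma^2}(\mu-\hat\mu).
$$

*(iii) Let $\zeta=d\mu/\nu\in(d/(d-1),\infty)$. Define $c$ by $\zeta=c(1-\rho^d)/(1-\rho)$. Then*

$$
\mathbb P\bigl(H_d(\nu,\mu)\text{ is connected}\bigr)\sim\sqrt{\frac{\rho(1-\rho)\Lambda_{22}}{\det\Sigma}}\ e^g\,\beta^\nu\Bigl(\frac{1-\rho^d}{(1-\rho)^d}\Bigr)^{\mu}.
$$

*Proof.* We first check that $c$ is well defined. Since $c=\log(1/\rho)/(1-\rho^{d-1})$, in (i) we have

$$
\zeta=\frac{(1-\rho)^{d-2}\log(1/\rho)}{1+\rho+\dots+\rho^{d-2}},
$$

which decreases strictly from $\infty$ to $0$ on $(0,1)$. In (iii), writing $\rho=e^{-2y}$ gives $\zeta=y\coth y+y\coth((d-1)y)$, which increases strictly from $d/(d-1)$ to $\infty$. In both cases $c$ is unique and depends continuously on $\zeta$.

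**(i)** Take $n=\lceil x\rceil$. Then $H_d(n,p)$ has average degree $c+O(1/\nu)$, and the value $\nu$ corresponds to $z_1=o(1)$. Let $B(n)=D(n,\nu)-\binom\nu d$, regarded as a polynomial in $n$. Counting components of order $\nu$, and using (5) and Theorem 1(a), we get

$$
\binom n\nu e^{-\lambda B(n)}\,\mathbb P\bigl(H_d(\nu,p)\text{ is connected}\bigr)=\sum_\mu W_{n,p}(\nu,\mu)\sim(2\pi n\Sigma_{11})^{-1/2}.
$$

By Stirling's formula, $\binom n\nu e^{-\lambda B(n)}\sim(2\pi n\rho(1-\rho))^{-1/2}e^{h(n)}$, where

$$
h(y)=y\log y-\nu\log\nu-(y-\nu)\log(y-\nu)-\lambda B(y).
$$

On $[x,x+1]$ we have $h'=-\log F(\rho)+o(1)=o(1)$. Thus $e^{h(n)}\sim e^{h(x)}=\beta^{-\nu}e^{-\lambda B(x)}$.

It remains to evaluate $\lambda B(x)$. For bounded $r$,

$$
p\binom{r\nu}d=\frac{\zeta\nu}d\,r^d+\frac{\zeta(d-1)}2\,r^{d-1}(r-1)+o(1).
$$

Taking $r=1/(1-\rho)$, $r=\rho/(1-\rho)$ and $r=1$ gives

$$
pB(x)=\hat\mu-\frac{\zeta\nu}d+\frac{c(d-1)(\rho+\rho^{d-1}-2\rho^d)}{2(1-\rho)}+o(1).
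$$

Finally, $(\lambda-p)B(x)=\frac12p^2B(x)+o(1)=\mathbf 1_{\{d=2\}}\,c\zeta\rho/2+o(1)$. This proves (i).

**(ii)** By (3), the conditional probability equals $W_{n,p}(\nu,\mu)/\sum_{\mu'}W_{n,p}(\nu,\mu')$. Here $z=(0,(\mu-\hat\mu)/\sqrt n)^{\mathsf T}+o(1)$. Apply (5) and divide the two estimates in Theorem 1(a).

**(iii)** Choose $p$ so that $\binom{\nu-1}{d-1}p=\zeta_0:=c(1-\rho)^{d-1}$, and put $\mu_0=\zeta_0\nu/d$. Parts (i) and (ii) apply with $\zeta_0$ in place of $\zeta$, with the same $c$, and with $\hat\mu=\mu$. By Bayes' rule, the required probability is the product of the probabilities in (i) and (ii), divided by

$$
\mathbb P\Bigl(\operatorname{Bin}\bigl(\tbinom\nu d,p\bigr)=\mu\Bigr)\sim\frac{e^{\mu-\mu_0}}{\sqrt{2\pi\mu}}\Bigl(\frac{\mu_0}\mu\Bigr)^{\mu}\exp\Bigl(-\mathbf 1_{\{d=2\}}\frac{(\zeta-\zeta_0)^2}4\Bigr).
$$

This last estimate is Stirling's formula. Now $\mu/\mu_0=(1-\rho^d)/(1-\rho)^d$ and $\mu/\hat\sigma^2=\Lambda_{22}\Sigma_{11}/\det\Sigma$. For $d=2$ we also have $\zeta-\zeta_0=2c\rho$, so $c\zeta_0\rho/2+(\zeta-\zeta_0)^2/4=c\zeta\rho/2$. Substituting gives (iii). ∎

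Multiplying (iii) by $\binom{\binom\nu d}{\mu}$ gives the asymptotic number of connected $d$-uniform hypergraphs on $[\nu]$ with $\mu$ edges.

## Appendix: the covariances written out

These formulas serve only for comparison with [2]. For a symmetric matrix $\Gamma$, the $(1,1)$, $(1,2)$ and $(2,2)$ entries of $\kappa^2A\Gamma A^{\mathsf T}$ are

$$
\rho^2\Gamma_{11},\qquad \kappa\rho\,\Gamma_{12}+c\rho^{d+1}\Gamma_{11},\qquad \kappa^2\Gamma_{22}+2\kappa c\rho^d\,\Gamma_{12}+c^2\rho^{2d}\Gamma_{11}.
$$

Taking $\Gamma=\Lambda$ gives

$$
\begin{aligned}
\kappa^2\Sigma_{11}&=\rho\bigl[1-\rho+c(d-1)(\rho-\rho^{d-1})\bigr],\\
\kappa^2\Sigma_{12}&=c\rho\bigl[1-\rho^d-c(d-1)\rho^{d-1}(1-\rho)\bigr],\\
\kappa^2\Sigma_{22}&=c^2\rho^d\bigl[2+c(d-1)(\rho^{2d-2}-2\rho^{d-1}+\rho^d)-\rho^{d-1}-\rho^d\bigr]+\kappa^2\tfrac cd(1-\rho^d).
\end{aligned}
$$

The entries of $\Lambda^*$ are $\Lambda_{11}-cd(1-\rho^{d-1})^2$, $\rho^d\Lambda_{12}$ and $\rho^d\Lambda_{22}$. They give

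$$
\begin{aligned}
\kappa^2\Sigma^*_{11}&=\rho\bigl[1-(c+1)\rho-c(d-1)\rho^{d-1}+2cd\rho^d-cd\rho^{2d-1}\bigr],\\
\kappa^2\Sigma^*_{12}&=c\rho^d\bigl[1-c\rho-c(d-1)\rho^{d-1}+(c+cd-1)\rho^d-c\rho^{2d-1}\bigr],\\
\kappa^2\Sigma^*_{22}&=\tfrac cd\rho^d\bigl[1-c(d-2)\rho^{d-1}-(c^2d-cd+1)\rho^d-c^2(d-1)\rho^{2d-2}\\
&\qquad\qquad+2c(cd-1)\rho^{2d-1}-c^2\rho^{3d-2}\bigr].
\end{aligned}
$$

Thus the entries of $n\Sigma$ are the quantities $\sigma_{\mathcal N}^2,\sigma_{\mathcal{NM}},\sigma_{\mathcal M}^2$ of [2], and those of $n\Sigma^*$ are $\tau_{\mathcal N}^2,\tau_{\mathcal{NM}},\tau_{\mathcal M}^2$. Corollary 5 takes the form given in [2] on expressing $c$ through $\zeta$ and using

$$
\det\Sigma=\frac{\rho\Lambda_{22}}{\kappa^2}\Bigl[1-\rho+c(d-1)(\rho-\rho^{d-1})-\frac{cd\rho(1-\rho^{d-1})^2}{1-\rho^d}\Bigr].
$$

## References

1. M. Anastos, J. Erde, M. Kang and V. Pfenninger, A short proof of a central limit theorem for the order of the giant component and $k$-core, arXiv:2506.11651.
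2. M. Behrisch, A. Coja-Oghlan and M. Kang, Local limit theorems and number of connected hypergraphs, arXiv:0706.0497. Published in two parts in *Combin. Probab. Comput.* 23 (2014), doi:10.1017/S0963548314000017 and doi:10.1017/S0963548314000029.
3. M. Behrisch, A. Coja-Oghlan and M. Kang, The order of the giant component of random hypergraphs, *Random Structures Algorithms* 36 (2010), 149–184.
4. E. A. Bender, E. R. Canfield and B. D. McKay, The asymptotic number of labeled connected graphs with a given number of vertices and edges, *Random Structures Algorithms* 1 (1990), 127–169.
5. B. Bollobás and O. Riordan, Asymptotic normality of the size of the giant component in a random hypergraph, *Random Structures Algorithms* 41 (2012), 441–450.
6. B. Bollobás and O. Riordan, Exploring hypergraphs with martingales, *Random Structures Algorithms* 50 (2017), 325–352.
7. B. Bollobás and O. Riordan, Counting connected hypergraphs via the probabilistic method, *Combin. Probab. Comput.* 25 (2016); arXiv:1404.5887.
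8. B. Bollobás and O. Riordan, Counting dense connected hypergraphs via the probabilistic method, arXiv:1511.04739.
9. A. Coja-Oghlan, C. Moore and V. Sanwalani, Counting connected graphs and hypergraphs via the probabilistic method, *Random Structures Algorithms* 31 (2007), 288–329.
10. J. H. Curtiss, A note on the theory of moment generating functions, *Ann. Math. Statist.* 13 (1942), 430–433.
11. B. Davis and D. McDonald, An elementary proof of the local central limit theorem, *J. Theoret. Probab.* 8 (1995), 693–701.
12. R. van der Hofstad and J. Spencer, Counting connected graphs asymptotically, *European J. Combin.* 27 (2006); arXiv:math/0502579.
13. S. Lemaire, A multiplicative coalescent with asynchronous multiple mergers, arXiv:1709.01896.
14. B. Pittel and N. C. Wormald, Counting connected graphs inside-out, *J. Combin. Theory Ser. B* 93 (2005), 127–172.
15. B. Ráth, A moment-generating formula for Erdős–Rényi component sizes, *Electron. Commun. Probab.* 23 (2018); arXiv:1707.05169.
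16. J. Schmidt-Pruzan and E. Shamir, Component structure in the evolution of random hypergraphs, *Combinatorica* 5 (1985), 81–94.
17. V. E. Stepanov, On the probability of connectedness of a random graph $\mathcal G_m(t)$, *Theory Probab. Appl.* 15 (1970), 55–67.
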